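# Point convergence of the multi-agent projected stochastic subgradient algorithm for every step-size exponent above 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and Jakubowicz proved that the projected stochastic gradient algorithm with random gossip approaches the set of KKT points of a nonconvex problem. We prove that, for tame data, all agents converge almost surely to a single KKT point, with a rate. Semialgebraic and real-analytic data are covered, and the utilities may be nonsmooth. If the noise has all moments, the result holds for step sizes $n^{-a}$ with any $a\in(1/2,1]$. The best previous results, for one agent and no constraint, required $a>2/3$ in the smooth case, and $a=1$ with no noise in the nonsmooth case. Counterexamples show that our thresholds for the communication rate and for the number of moments cannot be lowered.

## 1. Introduction

A network of $N$ agents minimizes $f=N^{-1}\sum_i f_i$ over a closed set $G\subset\mathbb R^d$. Starting from $\theta_{0,i}\in G$, the agents run

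$$
\tilde\theta_{n,i}\in P_G(\theta_{n-1,i}+\gamma_nY_{n,i}),\qquad
\theta_{n,i}=\sum_jW_n(i,j)\,\tilde\theta_{n,j}. \tag{1}
$$

Here $P_G$ is the nearest-point projection, $-Y_{n,i}$ is a noisy subgradient of $f_i$, and $W_n$ is a random gossip matrix.

### Previous results

In this summary $\gamma_n\asymp n^{-a}$, and the noise has bounded $p$-th moments.

**Convergence to a set.** Bianchi and Jakubowicz [2] treat $C^1$ utilities on a compact convex set, under a constraint qualification and a Sard condition. They assume $p=2$, $a>1/2$, and a spectral gap of order $n^{-\eta}$ with $\eta<a-1/2$. They prove convergence to the KKT set, and point out that convergence to a set does not imply convergence to a point. Convergence to the critical set is also known for nonsmooth definable objectives, for one agent [5] and for networks [15].

**Point convergence, smooth objectives.** For unconstrained single-agent SGD under a Łojasiewicz inequality, Tadić [13] covers $a>3/4$. Dereich and Kassing [6] cover $a>2/3$ with $2a>1+1/p$. They suggest that $2/3$ is the natural limit in their class, which also allows gradient-like drifts.

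**Point convergence with constraints.** Qiu, Jiang and Milzarek [11] cover $a>2/3$ and $p=2$ for a modified proximal method based on the normal map. They note that no such guarantee was known for standard proximal SGD in the nonconvex setting. Atenas et al. [1] use sample sizes tending to infinity.

**Point convergence, nonsmooth objectives.** Lai and Song [10] prove convergence of bounded deterministic subgradient sequences for $a=1$, in polynomially bounded o-minimal structures. Chzhen and Schechtman [4] give another proof for semialgebraic functions. Kong [9] gives a stochastic counterexample with $\sum\gamma_n^2=\infty$, which does not address square-summable steps.

### New results

Fix a polynomially bounded o-minimal expansion of the real field [7]. Call a set or function *tame* if its restriction to each closed ball is definable. In the structure $\mathbb R_{\rm an}$, all semialgebraic functions and all real-analytic functions on $\mathbb R^d$ are tame. We write $\partial$ and $N_G$ for the Clarke subdifferential and normal cone.

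Let $\mathcal F_{n-1}\subset\mathcal F_{n-1/2}\subset\mathcal F_n$ be a filtration. We take $\theta_0$ to be $\mathcal F_0$-measurable, $Y_n$ and $\tilde\theta_n$ to be $\mathcal F_{n-1/2}$-measurable, and $W_n$ to be $\mathcal F_n$-measurable. Put $\Pi_\perp=I-\mathbf 1\mathbf 1^\top/N$ and $t_n=\gamma_1+\dots+\gamma_n$.

**(A1)** The $f_i$ are tame and locally Lipschitz. The set $G$ is nonempty, closed and tame, and is convex if $N\ge2$.

**(A2)** $-\mathbb E[Y_{n,i}\mid\mathcal F_{n-1}]\in\partial f_i(\theta_{n-1,i})$. There is $p\ge2$ such that, for each $R$, $\mathbb E[|Y_n|^p\mid\mathcal F_{n-1}]\le C_R$ on $\{|\theta_{n-1}|\le R\}$.

**(A3)** $W_n$ is nonnegative and row-stochastic. For deterministic numbers $\rho_n$,
$$
\mathbf 1^\top\mathbb E[W_n\mid\mathcal F_{n-1/2}]=\mathbf 1^\top,\qquad
\big\|\mathbb E[W_n^\top\Pi_\perp W_n\mid\mathcal F_{n-1/2}]\big\|\le\rho_n .
$$

**(A4)** The $\gamma_n>0$ are deterministic and $t_n\to\infty$. For large $n$, $\gamma_n\le Cn^{-a}$ and $\gamma_n\le Cn^{-b}(1-\rho_n)$, where
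$$
a+b>1,\qquad 2a>1+1/p .
$$

**Theorem 1.** *Assume (A1)–(A4). Almost surely on $\{\sup_n|\theta_n|<\infty\}$, and hence almost surely if $G$ is compact, there are random $\theta^*\in G$ and $\kappa>0$ such that*
$$
0\in\frac1N\sum_i\partial f_i(\theta^*)+N_G(\theta^*)
$$
*and, for every agent $i$,*
$$
|\theta_{n,i}-\theta^*|=O(t_n^{-\kappa}),\qquad |f(\theta_{n,i})-f(\theta^*)|=O(t_n^{-1-\kappa}).
$$

**Theorem 2 (sharpness).**

*(i) Let $0<b\le a<1$ and $a+b\le1$. There is a noiseless two-agent instance of (A1)–(A3) on $[-1,1]$, with $\gamma_n=n^{-a}$ and $1-\rho_n=n^{b-a}$, whose iterates almost surely do not converge.*

*(ii) Let $p\ge2$ and $1<2a<1+1/p$. There is a one-agent instance of (A1)–(A3) on $[-1,1]^3$, with a $C^1$ semialgebraic objective and $\gamma_n\asymp n^{-a}$, whose iterates fail to converge with probability at least $1/2$.*

Suppose the noise has all moments, as bounded, Gaussian and finite-sum minibatch noise do. Then Theorem 1 gives the following improvements.

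- The step-size assumption of [2] implies (A4) with $a=b>1/2$. For tame data, the conclusion of [2] therefore becomes convergence to a point, with no smoothness, constraint qualification or separate Sard hypothesis.
- The communication range $\eta<a-1/2$ doubles to $\eta<2a-1$, which is optimal for point convergence.
- For one agent, bounded SGD on an analytic function converges for all $a\in(1/2,1]$, instead of $(2/3,1]$. The same holds for standard projected SGD on a tame set.
- The range $a=1$ of [10, 4] becomes $a\in(1/2,1]$, and noise is allowed.

Theorem 1 says nothing about non-tame objectives, for which point convergence can fail [12]. For finite $p$, the endpoint $2a=1+1/p$ is left open. Objectives with Lipschitz gradients may need fewer moments, as in [11].

### Method

Noise typically keeps the gradient at size $\sqrt{\gamma_n}$. Summing the lengths of the drift steps therefore requires $\sum\gamma_n^{3/2}<\infty$, that is, $a>2/3$. We bound displacement instead of length, by testing the dynamics against Lipschitz vector fields at every scale.

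The use of Lipschitz geometry to bound diameters follows Lai and Song [10], and our vector fields play the role of those in the Lipschitz stratifications of Mostowski and Parusiński. We construct them directly from the Fefferman–Shvartsman finiteness principle, losing only logarithmic factors.

## 2. Tools

Facts (T1) and (T2) are standard; see [7, §4].

**(T1) Definable choice and uniform monotonicity.** Definable choice holds with parameters. Let $\varphi:B\to\mathbb R^k$, with $B\subset\mathbb R$, range over a definable family. Then $B$ splits into a uniformly bounded number of points and intervals on which each coordinate of $\varphi$ is $C^1$, monotone and of constant sign. Consequently, for $T>0$,
$$
\int_B|\varphi'|\le C\sup|\varphi|,\qquad
\int_B\frac{|\varphi'|}{|\varphi|+T}\le C\log\Big(1+\frac{\sup|\varphi|}T\Big),
$$
where $C$ depends only on the family.

**(T2) Power asymptotics.** A definable real function on $(0,c_0)$ either vanishes near $0$ or satisfies $\varphi(c)\sim Ac^r$ as $c\downarrow0$, with $A\ne0$. In the latter case $c\varphi'(c)/\varphi(c)\to r$.

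**(T3) Chain rule** [5, Theorem 5.8]. If $h$ is tame and locally Lipschitz and $y$ is a $C^1$ curve, then for almost every $c$ we have $(h\circ y)'(c)=s\cdot y'(c)$ for all $s\in\partial h(y(c))$. The graph of $\partial h$ over a ball is definable.

**(T4) Finiteness principle** [8, Theorem 1.1]. Assign a nonempty compact convex subset of $\mathbb R^d$ to each point of a metric space. Suppose every subset of at most $2^d$ points admits an $\ell$-Lipschitz selection. Then the whole space admits a $C_d\ell$-Lipschitz selection, with $C_d$ depending only on $d$.

## 3. Approximate trajectories

Fix tame locally Lipschitz functions $F_1,\dots,F_m$, their sum $F$, and a closed ball $X\subset\mathbb R^d$. For $0<T\le1$, define the sum of Goldstein subdifferentials
$$
D_T(x)=\sum_{i=1}^m\operatorname{conv}\bigcup_{|y-x|\le T}\partial F_i(y).
$$
This is a definable family of uniformly bounded compact convex sets for $x\in X$.

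Time intervals are compact and nondegenerate. We write $\Delta_J$ for the increment over $J$, and abbreviate $\Delta_J(F\circ x)$ to $\Delta_JF$.

**Definition.** A *$T$-path* on an interval $I$ with $|I|\le1/T$ is a pair $(x,g)$, with $x:I\to X$ and $g$ measurable, such that
$$
g(t)\in D_T(x(t))\quad(t\in I),\qquad
\Big|\Delta_Jx+\int_Jg\Big|\le\sqrt{T|J|}\quad(J\subset I).
$$

**Theorem 3.** *Let $q>1$. Suppose $(x,g)$ restricts to a $t^{-q}$-path on $[t,2t]$ for all large $t$. Then there are $x^*$ with $0\in\sum_i\partial F_i(x^*)$ and $\kappa>0$ such that*
$$
|x(t)-x^*|=O(t^{-\kappa}),\qquad |F(x(t))-F(x^*)|=O(t^{-1-\kappa}).
$$

Sections 3–5 prove this deterministic theorem. There $T$ is sufficiently small, constants $C$ are independent of $T$ and of the path, and
$$
L=\log(1/T),\qquad r(J)=\operatorname{diam}x(J),\qquad \bar g_J=\frac1{|J|}\int_Jg .
$$
Since $g$ is bounded, $x$ is continuous and
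$$
r(J)\le C|J|+\sqrt{T|J|},\qquad\text{hence}\qquad r(J)^2\le C(r(J)+T)|J|. \tag{2}
$$

**Lemma 4 (approximate chain rule).** *Let $c\mapsto(x(c),g(c))$ be definable on $B\subset\mathbb R$, with $x(c)\in X$ and $g(c)\in D_T(x(c))$.*

*(a) If $T$ does not depend on $c$, then $\int_B|g\cdot x'-(F\circ x)'|\le CT$, uniformly over definable families.*

*(b) If $B=(0,c_0)$ and $T=c^{1+\varepsilon}$ with $\varepsilon>0$ rational, then $g\cdot x'-(F\circ x)'\to0$ as $c\downarrow0$.*

*Proof.* By Carathéodory's theorem and definable choice, write $g=\sum_i\sum_{l=0}^d\lambda_{il}g_{il}$. Here each $(\lambda_{il})_l$ is a probability vector, $g_{il}\in\partial F_i(y_{il})$, and $|y_{il}-x|\le T$. By (T3), except at finitely many $c$,
$$
g\cdot x'-(F\circ x)'=\sum_{i,l}\lambda_{il}\big[g_{il}\cdot(x-y_{il})'+(F_i\circ y_{il}-F_i\circ x)'\big].
$$
Each function differentiated on the right is $O(T)$. Apply (T1) for (a) and (T2) for (b). ∎

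**Lemma 5 (vector fields on most slabs).** *There is $C_0$ with the following property. Let $x_0\in X$, $R,h>0$, $H\ge T$ and $M\ge C_0L$. Let $\varphi(x)=\lambda F(x)+e\cdot x$, where $e\in\mathbb R^d$, $\lambda\in\{0,1\}$ and $\lambda T\le h/M^3$. Let $Z_c$ be the set of pairs $(x,g)$ with $x\in X$, $g\in D_T(x)$ and*
$$
|x-x_0|\le R,\qquad |F(x)-F(x_0)|\le H,\qquad |\varphi(x)-c|\le h/M^3 .
$$
*For every $c$ outside a set of measure at most $h/M$, there is $v:Z_c\to\mathbb R^d$ such that, for all $z=(x,g)$ and $\tilde z=(\tilde x,\tilde g)$ in $Z_c$,*
$$
|v(z)|\le\frac{M^2R}h,\qquad |v(z)\cdot g|\le\frac{M^2H}h,\qquad |v(z)\cdot(\lambda g+e)-1|\le\frac1M, \tag{3}
$$
$$
|v(z)-v(\tilde z)|\le\frac{M^3}h\big(|x-\tilde x|+T\big).
$$

We call these values of $c$ *good*.

*Proof.* Give $Z_c$ the metric equal to $|x-\tilde x|+T$ for distinct points. For each $z$, the constraints (3) define a compact convex set.

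Call a tuple $(x_j,g_j)_{j\le2^d}$ in $Z_c$, with repetitions allowed, *feasible* if there are vectors $v_j$ satisfying (3) and
$$
|v_i-v_j|\le(M^2/h)\big(|x_i-x_j|+T\big). \tag{4}
$$
Let $B$ be the set of $c$ for which some tuple is infeasible. For $c\notin B$, (T4) gives the required map, provided $M\ge C_d$.

On $B$, choose an infeasible tuple $(x_j(c),g_j(c))_j$ definably in $c$ and in all parameters $T,x_0,R,h,H,M,\lambda,e$. Set $v_j=x_j'(c)$. Apply (T1) to the functions $x_j-x_0$, $F\circ x_j-F(x_0)$, $\varphi\circ x_j-c$ and $x_i-x_j$. Together with Lemma 4(a), this gives
$$
\int_B|v_j|\le CR,\qquad \int_B|v_j\cdot g_j|\le CH,
$$
$$
\int_B|v_j\cdot(\lambda g_j+e)-1|\le\frac{Ch}{M^3},\qquad
\int_B\frac{|v_i-v_j|}{|x_i-x_j|+T}\le CL .
$$
At almost every $c\in B$, the vectors $v_j$ violate (3) or (4). Markov's inequality yields $|B|\le CLh/M^2\le h/M$. ∎

The next lemma is Young's dyadic argument [14] at the critical exponent.

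**Lemma 6 (freezing a vector field).** *Let $(x,g)$ be a $T$-path on $J=[s,s']$. Suppose $\Lambda\ge\sqrt T$ and $r(J')\le\Lambda\sqrt{|J'|}$ for all $J'\subset J$. Let $v:J\to\mathbb R^d$ be any map with $|v(t)-v(t')|\le\ell(|x(t)-x(t')|+T)$. Then*
$$
\inf_J(v\cdot g)-CL\ell\Lambda^2\le v(s)\cdot\bar g_J\le\sup_J(v\cdot g)+CL\ell\Lambda^2 .
$$

*Proof.* Let $S_k=\sum_{J'}v(\min J')\cdot\int_{J'}g$, summed over the partition of $J$ into $2^k$ equal intervals. Let $k_*$ be the first $k\ge0$ with $2^{-k}|J|\le T$. Then $k_*\le CL$.

For $k<k_*$, the intervals have length $\delta>T$, so $T\le\Lambda\sqrt\delta$. Bisecting one interval changes the sum by at most $(2\ell\Lambda\sqrt\delta)(2\Lambda\sqrt\delta)$. Thus $|S_{k+1}-S_k|\le4\ell\Lambda^2|J|$.

At level $k_*$, (2) gives $|(v(t)-v(\min J'))\cdot g(t)|\le C\ell T$ on $J'$. Hence $S_{k_*}/|J|$ lies between $\inf(v\cdot g)-C\ell T$ and $\sup(v\cdot g)+C\ell T$. Finally, $S_0=|J|\,v(s)\cdot\bar g_J$. ∎

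## 4. Three estimates

### 4.1 Displacement

**Proposition 7.** *There is $A\ge1$ such that the following holds with $K=L^A$. For every $T$-path on $I$, every $H\ge\max(T,\operatorname{osc}_IF\circ x)$ and every $J\subset I$,*
$$
r(J)\le K\sqrt{H|J|},\qquad |\bar g_J|\le K\sqrt{H/|J|}.
$$

*Proof.* Fix the path and $H$. In this proof $I$ denotes any subinterval with $R=r(I)>0$. A *$(k,P)$-frame* on $I$ is a map $V:I\to\mathbb R^{d\times k}$ such that
$$
P^{-1}|u|\le|V(t)u|\le P|u|\quad(u\in\mathbb R^k),\qquad |V(t)^\top g(t)|\le PH/R,
$$
$$
\|V(t)-V(t')\|\le(P/R)\big(|x(t)-x(t')|+T\big).
$$
Set $A_{d+1}=0$ and $A_k=7A_{k+1}+14$. We prove by downward induction on $k$:

> If $P\ge L$ and $I$ carries a $(k,P)$-frame, then $R\le P^{A_k}\sqrt{H|I|}$.

For $k=d+1$ there are no frames. For $k=0$ the empty frame always exists, and the proposition follows with $A=A_0+1$.

For the inductive step, put $Q=P^7$ and
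$$
\Lambda=\sup\{r(J)/\sqrt{|J|}:\ J\subset I,\ r(J)\le R/Q\}.
$$
This is finite by (2). Some subinterval has diameter exactly $R/Q$, so
$$
R\le Q\Lambda\sqrt{|I|}. \tag{5}
$$
We may therefore assume $\Lambda>Q\sqrt H$. Choose $J=[s,s']$ with
$$
\rho:=r(J)=|\Delta_Jx|\le R/Q,\qquad |J|\le4\rho^2/\Lambda^2 .
$$
By (2), $Q^2T/4\le C(\rho+T)$, so $\rho\ge T$.

*The displacement is transverse to the frame.* Lemma 6, applied to $V(t)u$ for unit vectors $u$, gives
$$
|V(s)^\top\Delta_Jx|\le P\sqrt{T|J|}+\frac PR(H+CL\Lambda^2)|J|\le\frac{CP^2\rho}Q .
$$
The projection of $\Delta_Jx$ on the range of $V(s)$ thus has norm at most $CP^3\rho/Q\le\rho/2$. So there is a unit vector $e$ orthogonal to this range with $e\cdot\Delta_Jx\ge\rho/2$.

*Adding a column.* Apply Lemma 5 with centre $x(s)$, radius $\rho$, $h=\rho$, $\lambda=0$ and $M=P^2$. The range of $e\cdot x$ on $J$ contains $[c,c+\rho/P^6]$ for some good $c$. Choose $J'\subset J$ on which $e\cdot x$ crosses this interval without leaving it. Then
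$$
\rho/P^6\le r(J')\le\rho .
$$
On $J'$, the vector $v(t)=v(x(t),g(t))$ satisfies $|v|\le P^4$, $|v\cdot g|\le P^4H/\rho$ and $e\cdot v\ge1/2$. It satisfies the Lipschitz bound with constant $P^6/\rho$.

We claim that $(V,v)$ is a $(k+1,P^7)$-frame on $J'$. The three upper bounds follow from $r(J')\le\rho\le R$. For the lower bound, let $y=V(s)u+\alpha v(t)$. Taking the inner product with $e$ gives $|\alpha|\le2|y|$, and then $|u|\le P(1+2P^4)|y|$. Hence $|(u,\alpha)|\le4P^5|y|$. Moreover $\|V(t)-V(s)\|\le2P\rho/R\le2P^{-6}$. Therefore
$$
|V(t)u+\alpha v(t)|\ge\big(\tfrac14P^{-5}-2P^{-6}\big)|(u,\alpha)|\ge P^{-7}|(u,\alpha)|.
$$

The induction hypothesis now gives $\rho/P^6\le P^{7A_{k+1}}\sqrt{H|J|}$. So $\Lambda\le2P^{6+7A_{k+1}}\sqrt H$, and (5) completes the step. ∎

### 4.2 The objective is almost monotone

**Proposition 8.** *Let $0<\varepsilon<1$. For small $T$, every $T$-path satisfies $\Delta_JF\le T^{1-\varepsilon}$ on every subinterval $J$.*

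*Proof.* Call $I$ a *climb* of height $H=\Delta_IF>0$ if $F\circ x$ stays between its endpoint values on $I$. Any interval with positive increment contains a climb of that height.

Put $\sigma_I=\sqrt{H/|I|}$. A climb is *$(k,\eta)$-straight* if there are a $k$-dimensional subspace $E$, with orthogonal projection $\Pi_E$, and a vector $w\in E$ such that
$$
|\Pi_E\bar g_J-w|\le\eta(\sigma_I+|\bar g_J|)\qquad\text{for all }J\subset I. \tag{6}
$$
Every climb is $(0,\eta)$-straight. Set $\alpha=\varepsilon/(4d+4)$.

> **Claim.** For each $\beta\ge1$ there is $\beta'\ge1$ such that, for small $T$, every $(k,L^{-\beta'})$-straight climb of height $H\ge T^{1-4\alpha}$ contains a $(k+1,L^{-\beta})$-straight climb of height at least $T^{3\alpha}H$.

Suppose some climb has height greater than $T^{1-\varepsilon}$. Since $\varepsilon-3d\alpha\ge4\alpha$, we can apply the claim $d+1$ times, choosing the exponents $\beta$ backwards. This produces a $(d+1)$-dimensional subspace of $\mathbb R^d$, which is impossible.

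To prove the claim, set
$$
M=K^2L^{\beta+1},\qquad \eta=M^{-7-3/\alpha}=:L^{-\beta'} .
$$

**Step 1: an extremal climb.** Maximize $\Delta_JF/|J|^\alpha$ over subintervals of the given climb. By (2), the maximum is attained, and intervals of length at most $T$ have ratio at most $CT^{1-\alpha}$. The maximum is at least $T^\alpha H\ge T^{1-3\alpha}$. So a maximizer has length greater than $T$ and increment at least $T^{2\alpha}H$.

By maximality it is a climb, and its value of $\sigma$ is at least the original one. It therefore satisfies (6). Rename it $I$, with height $H\ge T^{1-2\alpha}$, length $\tau$ and $\sigma=\sigma_I$. Then
$$
\Delta_JF\le H(|J|/\tau)^\alpha\qquad(J\subset I). \tag{7}
$$
Since $M^{-6}\ge T^\alpha$, it suffices to find a $(k+1,L^{-\beta})$-straight subclimb of height at least $H/M^6$.

**Step 2: removing the known drift.** Proposition 7 and (6) give $|w|\le2K\sigma$. Put $\varphi(x)=F(x)-w\cdot x$ and $\delta=H/M^5$. For $J\subset I$, the definition of a $T$-path, (6) and Proposition 7 give
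$$
\begin{aligned}
\big|\Delta_J\varphi-\Delta_JF-|w|^2|J|\big|
&\le|w|\big(\sqrt{T\tau}+2K\eta\sqrt{H\tau}\big)\\
&\le2K\sqrt{TH}+4K^2\eta H\le\frac{\delta}{90K^2}.
\end{aligned} \tag{8}
$$

**Step 3: a climb in a good slab.** Apply Lemma 5 to $\varphi$, with centre $x(\min I)$, radius $K\sqrt{H\tau}$ and $h=H$.

Let $\varphi_0$ be the initial value of $\varphi\circ x$, and let $t(c)$ be its first hitting time of $c$. By (8), both $t(c)$ and $t(c+\delta)$ exist for $c$ in
$$
U=[\varphi_0,\ \varphi_0+H+|w|^2\tau-2\delta].
$$
Telescoping gives $\int_U(t(c+\delta)-t(c))\,dc\le\delta\tau$. The good values in $U$ have measure at least $|w|^2\tau+H/2$. Hence there are a good $c$ and an interval $I_1$ on which $\varphi\circ x$ rises from $c$ to $c+\delta$, stays in $[c,c+\delta]$, and
$$
|I_1|\le\frac{\delta\tau}{|w|^2\tau+H/2}.
$$
Since $|w|^2\tau\le4K^2H$, we get $|w|^2|I_1|\le\delta(1-1/(9K^2))$. By (8),
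$$
\frac H{M^6}\le\frac\delta{10K^2}\le H':=\Delta_{I_1}F\le2\delta .
$$
Choose a climb $I'\subset I_1$ of height $H'$. Let $\tau'=|I'|$ and $\sigma'=\sigma_{I'}$. From (7) and $|w|^2\tau'\le\delta$,
$$
M^{-3}\sigma\le\sigma'\le M^{3/\alpha}\sigma,\qquad |w|\le4K\sigma'. \tag{9}
$$

**Step 4: a new straight direction.** On $I'$, the field $v(t)=v(x(t),g(t))$ of Lemma 5 satisfies
$$
|v|\le M^2K/\sigma,\qquad |v\cdot(g-w)-1|\le1/M,
$$
and the Lipschitz bound with $\ell=M^3/H$. Let $v_0$ be its initial value. We have $r(I')\ge H'/C\ge T$, so Proposition 7 on $I'$ gives
$$
|v(t)-v_0|\le2\ell K\sqrt{H'\tau'}\le\frac{4K}{M^2\sigma'}. \tag{10}
$$
Thus $|v\cdot g-1-v_0\cdot w|\le1/M+16K^2/M^2$ on $I'$.

Apply Lemma 6 on $J\subset I'$ with $\Lambda=K\sqrt{H'}$, noting that $\ell\Lambda^2\le2K^2/M^2$. Using (10) to replace $v(\min J)$ by $v_0$, we obtain
$$
|v_0\cdot(\bar g_J-w)-1|\le\frac2M\Big(1+\frac{|\bar g_J|}{\sigma'}\Big).
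$$
By (6) and (9), the contribution of $\Pi_Ev_0$ to this inner product is at most $M^{3+3/\alpha}\eta(1+|\bar g_J|/\sigma')$. So $u=v_0-\Pi_Ev_0$ satisfies
$$
|u\cdot\bar g_J-1|\le\frac3M\Big(1+\frac{|\bar g_J|}{\sigma'}\Big).
$$
Taking $J=I'$, where $|\bar g_{I'}|\le K\sigma'$, gives $|u|\ge1/(2K\sigma')$.

Set $E'=E\oplus\mathbb Ru$ and $w'=w+u/|u|^2$. For every $J\subset I'$,
$$
|\Pi_{E'}\bar g_J-w'|\le(\eta M^3+6K/M)(\sigma'+|\bar g_J|)\le L^{-\beta}(\sigma'+|\bar g_J|).
$$
This proves the claim. ∎

### 4.3 Exit from a band of levels

The next estimate replaces the Łojasiewicz gradient inequality. Its proof uses a worst-case definable curve, as in Kurdyka's talweg argument.

**Proposition 9.** *Fix $F^*\in\mathbb R$ and a rational $\varepsilon\in(0,1)$. There is $\mu\in(0,1)$ such that, for small $c>0$, no $c^{1+\varepsilon}$-path on an interval of length $c^{-\mu}$ satisfies $c/2\le F\circ x-F^*\le4c$ throughout.*

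*Proof.* Put $T=c^{1+\varepsilon}$ and
$$
Z_c=\{(x,g):x\in X,\ c/2\le F(x)-F^*\le4c,\ g\in D_T(x)\}.
$$
By o-minimality, we may assume $Z_c\ne\emptyset$ for all small $c$. The *cost* of a tuple $(x_j,g_j)_{j\le2^d}$ in $Z_c$ is the infimum, possibly infinite, of $\max_j|v_j|$ subject to
$$
v_j\cdot g_j\ge\tfrac14,\qquad |v_i-v_j|\le c^{-1-\varepsilon/4}\big(|x_i-x_j|+T\big). \tag{11}
$$
Let $\psi(c)$ be the supremum over tuples of $\min(\text{cost},1/c)$. Choose definably a tuple $(x_j(c),g_j(c))_j$ of cost at least $\psi(c)/2$, and put $v_j=x_j'(c)$. As $c\downarrow0$, (T2) gives three facts.

- $(F\circ x_j)'$ tends to a limit in $[1/2,4]$. By Lemma 4(b), eventually $v_j\cdot g_j\ge1/4$.
- $|v_i-v_j|\le(C/c)|x_i-x_j|$.
- Each bounded curve $x_j$ has a limit $x_j(0+)$. Applying (T2) to $x_j-x_j(0+)$ gives $|v_j|\le c^{-\mu}/4$ for some $\mu\in(0,1)$.

So (11) holds and $\psi(c)\le c^{-\mu}/2$. Every tuple therefore has cost less than $c^{-\mu}$. By (T4), with the metric of Lemma 5, there is $v$ on $Z_c$ with
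$$
|v|\le c^{-\mu},\qquad v\cdot g\ge1/4,
$$
and Lipschitz constant $\ell=Cc^{-1-\varepsilon/4}$.

Suppose a path as in the statement exists. By Proposition 8, $F$ increases by at most $c^{1+\varepsilon/2}$ on any subinterval. Split the time interval into $n=\lceil c^{-\varepsilon/2}\rceil$ equal parts. On one part $J$ we have $\Delta_JF\ge-4c/n$. Hence $\operatorname{osc}_JF\circ x\le H:=6c^{1+\varepsilon/2}$.

Proposition 7 and Lemma 6 give
$$
v(\min J)\cdot\bar g_J\ge\tfrac14-CLK^2c^{\varepsilon/4}\ge\tfrac18 .
$$
By Proposition 7, the left side is at most
$$
c^{-\mu}K\sqrt{Hnc^\mu}\le CKc^{(1-\mu)/2}.
$$
This tends to $0$, because $K$ is a power of $\log(1/T)$. We have a contradiction. ∎

## 5. Proof of Theorem 3

Choose $q'\in(1,q)$. Apply Proposition 8 on the intervals $[2^kt,2^{k+1}t]$ with a sufficiently small exponent, and sum. For large $t$,
$$
F(x(t'))\le F(x(t))+t^{-q'}\qquad(t'\ge t). \tag{12}
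$$
Thus $F(x(t))$ has a limit $F^*$, and $u(t)=F(x(t))-F^*$ satisfies $u(t)\ge-t^{-q'}$.

Choose a rational $\varepsilon\in(0,1)$ with $1+\varepsilon<q'$. Take $\mu$ from Proposition 9, and fix
$$
1<\nu<\min\{2,\ 1/\mu,\ q'/(1+\varepsilon)\}.
$$
Suppose $t$ is large and $c:=u(t)\ge t^{-\nu}$. Then $I=[t-c^{-\mu},t]$ lies in $[t/2,t]$, and $(t/2)^{-q'}\le c^{1+\varepsilon}$. So $(x,g)$ is a $c^{1+\varepsilon}$-path on $I$, and $u\ge c/2$ on $I$ by (12). Proposition 9 gives $s\in I$ with $u(s)>4c$. Hence $s^\nu u(s)>t^\nu u(t)$.

It follows that, for a fixed large $s_1$ and any $s_2>s_1$, the maximum of $t^\nu u(t)$ on $[s_1,s_2]$ is either less than $1$ or attained in $[s_1,2s_1]$. Therefore $|u(t)|=O(t^{-\nu})$.

Proposition 7 now yields
$$
r([t,2t])=O\big((\log t)^At^{(1-\nu)/2}\big).
$$
Summing over dyadic intervals proves convergence to a point $x^*$, and both rates, for any $\kappa<(\nu-1)/2$.

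Finally, $\bar g_{[t,2t]}\to0$. For each fixed $T>0$, these averages eventually lie in the compact convex set $D_T(x^*)$. So $0\in D_T(x^*)$ for every $T>0$. Upper semicontinuity of the Clarke subdifferentials gives $0\in\sum_i\partial F_i(x^*)$. ∎

## 6. Proof of Theorem 1

It suffices to fix an integer $R$ and argue on $\Omega_R=\{\sup_n|\theta_n|\le R\}$. Constants may depend on $R$. We write $\langle\cdot\rangle$ for the average over agents and $\operatorname{diam}\theta_n=\max_{i,j}|\theta_{n,i}-\theta_{n,j}|$. All $\theta_{n,i}$ lie in $G$.

**Parameters.** Since $t_n\to\infty$, we have $a\le1$. Decreasing $a$ slightly, assume $a<1$, so that $t_n\le Cn^{1-a}$. By (A4), we can choose $1<q<q_0<q_1<q_2$ with
$$
q_2(1-a)<\min(b,\ a-1/p).
$$
Put $\epsilon_n=t_n^{-q_2}$. Then
$$
\sum_n(\gamma_n/\epsilon_n)^p<\infty,\qquad \gamma_n\le\epsilon_n(1-\rho_n)\le\epsilon_n\quad\text{for large }n. \tag{13}
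$$

**Truncation.** Let
$$
\hat Y_n=Y_n\mathbf 1\{|\theta_{n-1}|\le R,\ \gamma_n|Y_n|\le\epsilon_n\},\qquad s_n=-\mathbb E[Y_n\mid\mathcal F_{n-1}].
$$
By (A2), (13) and Borel–Cantelli, $\hat Y_n=Y_n$ eventually, almost surely on $\Omega_R$. On that event the bias satisfies
$$
\sum_{n>k}\gamma_n\big|\mathbb E[\hat Y_n\mid\mathcal F_{n-1}]+s_n\big|
\le C\sum_{n>k}\epsilon_n(\gamma_n/\epsilon_n)^p\le C\epsilon_k. \tag{14}
$$

**Blocks.** Let $n_j$ be the first $n$ with $t_n\ge j^{1/(1+q_1)}$. Put
$$
\tau_j=t_{n_j},\qquad \delta_j=\tau_{j+1}-\tau_j,\qquad B_j=\{n_j+1,\dots,n_{j+1}\}.
$$
We consider only large $j$. By (13), $\delta_j\asymp\tau_j^{-q_1}$, so $\delta_j/\epsilon_{n_j}$ grows like a positive power of $j$.

Let $S_j=\sum_{n\in B_j}\gamma_n|\hat Y_n|$. Its terms are at most $\epsilon_{n_j}$ and have conditional means at most $C\gamma_n$. Since $e^z\le1+2z$ on $[0,1]$,
$$
\mathbb E\exp(S_j/\epsilon_{n_j})\le\exp(2C\delta_j/\epsilon_{n_j}).
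$$
Next let $\Phi_j=W_{n_{j+1}}\cdots W_{n_j+1}$. From $\Pi_\perp W_n=\Pi_\perp W_n\Pi_\perp$, (A3) and (13), its Frobenius norm satisfies
$$
\mathbb E\|\Pi_\perp\Phi_j\|_{\rm F}^2\le N\prod_{n\in B_j}\rho_n\le N\exp(-\delta_j/\epsilon_{n_j}).
$$
By Markov's inequality and Borel–Cantelli, there is a deterministic $C_1$ such that, almost surely, $S_j\le C_1\delta_j$ and $\|\Pi_\perp\Phi_j\|_{\rm F}\le\delta_j$ for large $j$.

Write
$$
\tilde\theta_{n,i}=\theta_{n-1,i}+\gamma_nY_{n,i}-\xi_{n,i}.
$$
Since $\theta_{n-1,i}\in G$, we have $|\xi_{n,i}|\le\gamma_n|Y_{n,i}|$. So a local step moves each agent by at most $2\gamma_n|Y_n|$. Gossip steps take convex combinations. Hence, almost surely on $\Omega_R$ and for large $j$,
$$
\operatorname{diam}\theta_{n_{j+1}}\le(2R+4C_1)\delta_j\le C_2\delta_{j+1},
$$
with $C_2$ deterministic.

**Gossip noise.** For $n\in B_j$, define the $\mathcal F_{n-1/2}$-measurable event
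$$
E_n=\Big\{\operatorname{diam}\theta_{n_j}\le C_2\delta_j,\quad\sum_{k=n_j+1}^n\gamma_k|Y_k|\le C_1\delta_j\Big\}.
$$
Almost surely on $\Omega_R$, these events hold for all large $n$. On $E_n$, all points $\theta_{k,i}$ and $\tilde\theta_{k,i}$ in the block, up to time $n$, lie within $C\delta_j$ of $x_j:=\langle\theta_{n_j}\rangle$.

Put $\zeta_n=\langle\theta_n\rangle-\langle\tilde\theta_n\rangle$. By (A3), $\mathbb E[\zeta_n\mathbf 1_{E_n}\mid\mathcal F_{n-1/2}]=0$. On $E_n$, the sum
$$
\sum_{k=n_j+1}^n\zeta_k=\langle\theta_n\rangle-x_j-\sum_{k=n_j+1}^n\langle\tilde\theta_k-\theta_{k-1}\rangle
$$
has norm at most $C\delta_j$. The events $E_n$ decrease within a block. Thus the block sums $\sum_{n\in B_j}\zeta_n\mathbf 1_{E_n}$ are martingale differences bounded by the deterministic numbers $C\delta_j$.

**Concentration.** We use Freedman's inequality: a real martingale starting at $0$, with increments bounded by $B$ and predictable variance at most $V$, exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2V+2By))$.

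Fix $l>j$ with $\tau_l\le3\tau_j$. Put $D=\tau_l-\tau_j\ge\delta_j$ and $y=(\tau_j^{-q_0}D)^{1/2}$. Consider two martingales over the blocks $B_j,\dots,B_{l-1}$.

- For the sum of $\gamma_n\langle\hat Y_n-\mathbb E[\hat Y_n\mid\mathcal F_{n-1}]\rangle$, take $B=2\epsilon_{n_j}$ and $V=C\epsilon_{n_j}D$.
- For the sum of the gossip block sums, take $B=C\tau_j^{-q_1}$ and $V=C\tau_j^{-q_1}D$.

Applying the inequality coordinatewise, each exceeds $y$ in norm with probability at most $C\exp(-j^{c})$, for some $c>0$. There are $O(j)$ choices of $l$. So, almost surely, both have norm at most $y$ for all large $j$ and all such $l$.

**The approximate trajectory.** Averaging (1) gives $x_{j+1}=x_j-\delta_jg_j+e_j$, where
$$
g_j=\frac1{N\delta_j}\sum_{n\in B_j}\sum_i(\gamma_ns_{n,i}+\xi_{n,i}),\qquad
e_j=\sum_{n\in B_j}\big(\gamma_n\langle Y_n+s_n\rangle+\zeta_n\big).
$$
By the concentration bounds and (14), almost surely on $\Omega_R$ and for large $j$,
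$$
|e_j+\dots+e_{l-1}|\le3\sqrt{\tau_j^{-q_0}(\tau_l-\tau_j)}\qquad(\tau_j<\tau_l\le3\tau_j). \tag{15}
$$

Set $F_i=f_i/N$ for $i\le N$, and $F_{N+1}=C_1\operatorname{dist}(\cdot,G)$. These functions are tame and locally Lipschitz.

The set $\partial F_{N+1}(\tilde\theta_{n,i})$ contains $0$. If $\xi_{n,i}\ne0$, it also contains $C_1\xi_{n,i}/|\xi_{n,i}|$, which is the gradient of $F_{N+1}$ at the points of the open projection segment. Moreover $\sum_{n\in B_j}\sum_i|\xi_{n,i}|\le NC_1\delta_j$. Therefore $g_j\in D_{C\delta_j}(x_j)$.

Interpolate $x(\tau_j)=x_j$ affinely, and put $g=g_j$ on $[\tau_j,\tau_{j+1})$. An interval $J\subset[t,2t]$ consists of consecutive full blocks and at most two partial blocks. Since $x+\int g$ is affine on each block, (15) gives
$$
\Big|\Delta_Jx+\int_Jg\Big|\le C\sqrt{t^{-q_0}|J|}.
$$
As $q<q_0<q_1$, the pair $(x,g)$ is a $t^{-q}$-path on $[t,2t]$ for large $t$, with $X$ the ball of radius $R$.

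Theorem 3 now gives a limit $\theta^*$. We have $|\theta_{n,i}-x(t_n)|=O(t_n^{-q_1})$, so $\theta^*\in G$. Finally, $F=f$ on $G$ and $\partial F_{N+1}(\theta^*)\subset N_G(\theta^*)$. All conclusions follow, after decreasing $\kappa$ if necessary. ∎

**Remark.** The proof uses only that each $\partial f_i$ is locally bounded, convex-valued, has a closed graph definable over balls, and obeys (T3). Theorem 1 therefore also holds with $\partial f_i$ replaced by a convex-valued, locally bounded, definable conservative field for $f_i$ in the sense of Bolte and Pauwels [3].

## 7. Proof of Theorem 2

### (i) Too little communication

Take $f_1(x)=x$, $f_2(x)=-x$ and exact gradients. Independently at each step $n$, with probability $n^{b-a}$, a uniformly chosen agent broadcasts its value and the other adopts it. Otherwise $W_n=I$. Then (A3) holds with $1-\rho_n=n^{b-a}$.

Let $z_k$ be the common value after the $k$-th broadcast. Then
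$$
z_{k+1}=P_G(z_k+\sigma_kD_k),
$$
where $D_k$ is the sum of the step sizes until the next broadcast. The $\sigma_k$ are independent fair signs, independent of the $D_k$.

Almost surely, the steps between $n$ and $2n$ contain $O(n^{1-a+b})$ broadcasts. Their total step size is of order $n^{1-a}$. By Cauchy–Schwarz, the squared durations of the pieces into which the broadcasts cut this range sum to at least $cn^{1-a-b}\ge c$. Summing over dyadic ranges gives $\sum D_k^2=\infty$.

Hence the partial sums of $\sum\sigma_kD_k$ are almost surely unbounded above and below. If $z_k$ had a limit greater than $-1$, then eventually $z_{k+1}\le z_k+\sigma_kD_k$, contradicting boundedness. A limit less than $1$ is excluded symmetrically. ∎

### (ii) Too few moments

Rare large noise values will move the iterate between three narrow valleys with different slopes.

**The objective.** Choose an integer $m\ge3$ with
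$$
p(2a-1)+(p+2)(1-a)/m<1. \tag{16}
$$
Put $\phi_0(u)=-1$ and $\phi_{\pm1}(u)=3\mp u$. Using piecewise polynomial cutoffs, choose a $C^1$ semialgebraic function $\phi(u,w)$ that vanishes for $|w|\ge2$ and satisfies
$$
\phi(u,w)=\phi_k(u)+(w-k)^2\qquad\text{for }|w-k|\le\tfrac14,\quad k\in\{-1,0,1\}.
$$
Define $f(u,y,z)=z^m\phi(u,y/z^{m-1})$ for $z>0$, and $f=0$ for $z\le0$. This function is semialgebraic and $C^1$.

Write $w=y/z^{m-1}$. *Valley $k$* is the region where $z>0$, $|u|\le1$ and $|w-k|\le1/8$. There,
$$
-\partial_uf=kz^m,\qquad -\partial_yf=-2z(w-k),\qquad
\frac{-\partial_zf}{mz^{m-1}}\in
\begin{cases}[1,2],&k=0,\\ [-5,-1],&k=\pm1.\end{cases} \tag{17}
$$

**The noise.** Index the steps by $n\ge n_0$, with $n_0$ large, and take $\gamma_n=n^{-a}$. For the state before step $n$, put $\omega=n^{1-a}z^m$. Start from $u=y=0$ and $\omega=1$.

Keep a sign $\sigma$, initially $1$, and reverse it whenever $\sigma u\ge1/2$. The *target* valley is $k'=0$ if $\omega<1$, and $k'=\sigma$ otherwise. Let $B_n$ be independent Bernoulli variables with means
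$$
\pi_n=\big(\gamma_nn^{(1-a)(1-1/m)}\big)^p .
$$
If the state is in valley $k$ and $\omega\in[1/2,2]$, add
$$
\gamma_n^{-1}(k'-k)z^{m-1}(B_n-\pi_n)
$$
to the $y$-component of $-\nabla f$. Otherwise add no noise. This noise is conditionally centred and has bounded conditional $p$-th moment, so (A2) holds.

By (16), $\ell_n:=\pi_n^{-1}\log^2n=o(n^{1-2(1-a)/m})$. For large $n_0$, a union bound shows that, with probability at least $1/2$, every range $[n,n+\ell_n]$ with $n\ge n_0$ contains a success $B_l=1$. We work on this event.

**Stability.** Suppose the state is in valley $k$, with $\omega\in[1/2,2]$ and $|u|\le3/4$. Then the projection is inactive. With $\lambda_n=2\gamma_nz^{2-m}$, the next value of $w$ is
$$
k+(1-\lambda_n)(w-k)+(k'-k)B_n+O(\pi_n+\gamma_n).
$$
Since $a>1/2$, $p\ge2$ and $m\ge3$, we have $\lambda_n\to0$ and $\pi_n+\gamma_n=o(\lambda_n)$. So the state stays in valley $k$ if $B_n=0$, and moves to valley $k'$ if $B_n=1$.

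By (17), $\log\omega$ increases in valley $0$ and decreases in valleys $\pm1$. The change per step is of order $n^{-1+2(1-a)/m}$, which dominates the $O(1/n)$ contribution of the factor $n^{1-a}$.

Consider a maximal run of steps with $\omega<1$, starting at step $n$. Within $\ell_n+1$ steps, either the run ends or the state enters valley $0$ and stays there for the rest of the run. Thus $\log\omega\ge-o(1)$ throughout. In the same way, $\log\omega\le o(1)$ during runs with $\omega\ge1$.

Also, $u$ changes by $O(1/n)$ per step. After $\sigma$ reverses, the next success takes the state out of valley $-\sigma$, and it does not return before the next reversal. Hence $|u|\le1/2+o(1)$. For large $n_0$, induction shows that the stated conditions hold at every step.

**Nonconvergence.** If $\sigma$ were eventually constant, only valleys $0$ and $\sigma$ would eventually be used. By (17), the bounded quantity $z^2/2+6m\sigma u$ would then increase at each step by at least
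$$
m\gamma_nz^m\ge\frac m{2n}.
$$
This is impossible. So $\sigma$ reverses infinitely often, and both $u\ge1/2$ and $u\le-1/2$ occur infinitely often. ∎
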